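\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\title{The Coifman--Meyer theorem for the distorted Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"older type estimates for multilinear multipliers built from the distorted Fourier transform of $-\Delta+V$, on any open interval of exponents containing $2$ where the wave operator and its adjoint are bounded. This removes the Riesz transform hypothesis, and the alternative loss of integrability, from the theorems of Germain--Hani--Walsh and Yang. The result allows flag symbols, bound states and target exponents below $1$. For Coifman--Meyer symbols we also obtain $L^\infty$ estimates, and we show that a zero energy resonance in $\R^3$ can destroy every trilinear estimate.
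\end{abstract}

\maketitle

\section{Introduction}

This article concerns multilinear multipliers in which the plane waves are replaced by the generalized eigenfunctions of a Schr\"odinger operator. Our aim is to show that they obey H\"older's inequality, with no loss, as soon as the wave operator is bounded.

Let $d\ge1$ and let $V\in L^1_{loc}(\R^d)$ be real, with $V_-$ form bounded by $-\Delta$ with relative bound less than $1$. Let $H=-\Delta+V$ be the form sum and $\Omega$ its wave operator. The distorted Fourier transform $f^\sharp$ and the distorted plane waves $e(x,\xi)$ are related to $\Omega$ by
\[
f^\sharp=\widehat{\Omega^*f},\qquad \Omega F(x)=(2\pi)^{-d/2}\int e(x,\xi)\widehat F(\xi)\,d\xi .
\]
Write $\M(\R^\ell)$ for the class of symbols, smooth off the origin, with\footnote{Implicit constants may depend on the dimensions, the exponents, $V$, the norms of $\Omega$ and finitely many symbol bounds. The number $\delta>0$ may decrease from line to line.} $|\partial^\alpha m(\xi)|\lesssim_\alpha|\xi|^{-|\alpha|}$. Following \cite{Mu}, a \emph{flag symbol} on $(\R^d)^n$ is a product
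\begin{equation}\label{flag}
m(\xi)=\prod_{\emptyset\ne S\subseteq\{1,\dots,n\}}m_S(\xi_S),\qquad m_S\in\M(\R^{d|S|}),\quad \xi_S=(\xi_j)_{j\in S}.
\end{equation}
To such a symbol we attach the operator
\begin{equation}\label{Tm}
T_m(f_1,\dots,f_n)(x)=(2\pi)^{-nd/2}\int m(\xi)\prod_{j=1}^nf_j^\sharp(\xi_j)\,e(x,\xi_j)\,d\xi .
\end{equation}
If $V=0$ and $m\in\M(\R^{nd})$, the Coifman--Meyer theorem \cite{CM,GT,KS} says that $T_m$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ whenever $1<p_j\le\infty$ and $1/p=\sum1/p_j>0$. Its proof relies on the fact that frequencies add under multiplication, and this fails when $V\neq0$.

Germain, Hani and Walsh \cite{GHW} introduced these operators in the bilinear case, in order to extend the method of space-time resonances to equations with a potential. They assumed that $V\in L^{d/2}$, $d\ge2$, that $H$ has no eigenvalues, and that $\Omega$ is bounded on the Lebesgue spaces. For a triple in $(1,\infty)$ with $1/p_1+1/p_2+1/p_3=1$, they proved H\"older's inequality provided that the Riesz transform $\nabla H^{-1/2}$ is bounded on all three spaces $L^{p_j}$. Without this proviso, and assuming Sobolev bounds for $\Omega$, they obtained an inequality with an additional term $\|f\|_{\tilde p_1}\|g\|_{\tilde p_2}$, where $1/\tilde p_1+1/\tilde p_2=1/p_1+1/p_2+\epsilon$. Yang \cite{Ya} extended this alternative to all $n$ and $d$. The three dimensional estimates of Pusateri and Soffer \cite{PS}, for related operators, also carry small losses.

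The proviso is a serious one. For $d\ge3$ and nonzero $V\in C_c^\infty$ with no eigenvalue or resonance at zero, the Riesz transform is bounded on $L^q$ only for $1<q<d$ \cite{GH}. In $\R^3$ this excludes every triple. These works therefore leave open the following question.

\begin{question}\label{question}
Do the $L^q$ bounds for $\Omega$ suffice for the H\"older estimates for $T_m$, with no hypothesis on the Riesz transform and no loss of integrability?
\end{question}

We answer it affirmatively. Our standing assumption on $V$ is that there is an $N$ such that, for each $k\in\Z$, all but at most $N$ dyadic cubes $Q$ of side $2^{-k}$ satisfy
\begin{equation}\label{V}
\int_Q|V||u|^2\le\frac12\int_Q|\nabla u|^2+N4^k\int_Q|u|^2,\qquad u\in H^1(Q).
\end{equation}
This holds if $d\ge3$ and $V\in L^{d/2}$: discard the cubes where $\int_Q|V|^{d/2}$ is not small, and use Sobolev's inequality on the rest. It holds in any dimension if $|x|^{2-d/s}V\in L^s$ with $\max(1,d/2)<s\le\infty$ or $s=d=1$: discard the cubes touching the origin, and use the Gagliardo--Nirenberg inequality. In the plane, \eqref{V} may be replaced by $V\in L^1$ if $\Omega$ is bounded on $L^\infty$ (Remark \ref{plane}).

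The operator $\Omega$ may be any isometry of $L^2$ with $\Omega e^{\ii t\Delta}=e^{-\ii tH}\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $I\subseteq(1,\infty)$ be an open interval containing $2$, and suppose that $\Omega$ is bounded on $L^q$ for every $q\in I$. Let $m$ be a flag symbol, $p_1,\dots,p_n\in I$ and $1/p=\sum1/p_j$. Then
\[
\|T_m(f_1,\dots,f_n)\|_p\lesssim\prod_{j=1}^n\|\Omega^*f_j\|_{p_j}.
\]
In particular, $T_m$ maps $L^{p_1}\times\dots\times L^{p_n}$ to $L^p$ if also $p_j'\in I$ for all $j$.
\end{theorem}

For sufficiently decaying and regular potentials one can take $I=(1,\infty)$ when zero is a regular point of $H$; see \cite{We} for $d=1$, \cite{JY} for $d=2$ and \cite{Y1,BS} for $d\ge3$. One can take $I=(1,3)$ for a zero energy resonance in $\R^3$ \cite{Y2}, and $I=(1,d/2)$ for a zero eigenvalue when $d\ge5$ \cite{GG,Y2}. In the regular case with $d\ge3$, the operator $\Omega$ is also bounded on $L^1$ and $L^\infty$. In the absence of eigenvalues we then recover the whole Coifman--Meyer range.

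\begin{theorem}\label{endpoint}
Suppose that $\Omega$ is unitary and bounded on $L^1$ and $L^\infty$, and let $m\in\M(\R^{nd})$. If $1<p_j\le\infty$ and $1/p=\sum1/p_j>0$, then
\[
\|T_m(f_1,\dots,f_n)\|_p\lesssim\prod_{j=1}^n\|f_j\|_{p_j}.
\]
\end{theorem}

In both theorems each slot of $T_m$ may carry its own $V$ and $\Omega$. The proofs use these objects one slot at a time, so we keep a single letter. We do not treat weak type estimates with $p_j=1$, nor flag symbols with $p_j=\infty$.

There is a shorter road in one special case, namely $d=3$, $p\ge1$ and zero energy regular. The structure formula of \cite{BS} writes $\Omega$ as an integrable superposition of reflections, translations and multiplications, and the flat theorem can be applied under the integral sign. We use no such formula. Paraproducts attached to semigroups, as in \cite{Be}, correspond to symbols that are radial in each variable.

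Our proof replaces the addition of frequencies by a martingale structure. We show that the distorted Littlewood--Paley partial sums differ from a dyadic martingale by a square summable error, and that iterated sums are stable under such errors. For convolution operators, the comparison with martingales is familiar from \cite{JSW}, and martingale methods were used for paraproducts in \cite{DMT}. The Taylor expansion that separates the scales of a flag symbol is adapted from Muscalu \cite{Mu}.

\section{Adjoint forms and a counterexample}

We first give \eqref{Tm} a meaning that does not require eigenfunctions. There is a unique continuous linear map $\Gamma:\mathcal S(\R^{nd})\to L^{2/n}(\R^d)$ with
\[
\Gamma(G_1\otimes\dots\otimes G_n)=\Omega G_1\cdots\Omega G_n .
\]
Indeed, one expands in Hermite functions; the coefficients decay rapidly, and each product has $L^{2/n}$ quasi-norm at most $1$. We put
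\[
F_j=\Omega^*f_j,\qquad T_m(f_1,\dots,f_n)=\Gamma\big(m(D)(F_1\otimes\dots\otimes F_n)\big),
\]
and we assume in the proofs that $\widehat F_j\in C_c^\infty(\R^d\setminus\{0\})$. Such functions are dense in $L^q$ for $1<q<\infty$. When $p_j=\infty$, the estimate extends to $F_j\in L^2\cap L^\infty$ by bounded approximation, Theorem \ref{main} and Fatou's lemma.

In \cite{GHW} the symbol may also depend on the output frequency. Up to normalization and conventions about conjugates, the operator considered there is given by
\[
B_m(f,g)^\sharp(\xi)=\iint m(\xi,\eta,\zeta)f^\sharp(\eta)g^\sharp(\zeta)\Big(\int\overline{e(x,\xi)}\,e(x,\eta)\,e(x,\zeta)\,dx\Big)d\eta\,d\zeta .
\]
Its pairing with a third function is the integral of a trilinear $T_m$ with $\bar e$ in one slot. The operator $F\mapsto\overline{\Omega\bar F}$ satisfies the same hypotheses as $\Omega$. Hence the case $p=1$ of our theorems gives the following.

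\begin{corollary}
If $\Omega$ is bounded on $L^q$ for $1<q<\infty$ and $m$ is a flag symbol, then $B_m$ maps $L^{p_1}\times L^{p_2}$ to $L^p$ whenever $1<p_1,p_2,p<\infty$ and $1/p=1/p_1+1/p_2$. Under the hypotheses of Theorem \ref{endpoint}, with $m\in\M(\R^{3d})$, it also maps $L^q\times L^\infty$ and $L^\infty\times L^q$ to $L^q$, and $L^q\times L^{q'}$ to $L^1$, for $1<q<\infty$.
\end{corollary}

Some hypothesis on $\Omega$ is needed. The symbols $m_t(\xi)=e^{-t|\xi|^2}$ are bounded in $\M(\R^9)$ uniformly in $t>0$. When $d=3$ and $\Omega$ is unitary, $T_{m_t}(f_1,f_2,f_3)=\prod_je^{-tH}f_j$.

\begin{proposition}\label{counter}
There is $V\in C_c^\infty(\R^3)$ such that $\Omega$ is unitary and, for all $p_j\in[1,\infty]$ with $\sum_{j=1}^31/p_j=1$, the form $\int\prod_je^{-tH}f_j$ has norm $\gtrsim\log t$ on $L^{p_1}\times L^{p_2}\times L^{p_3}$ for $t\ge2$.
\end{proposition}

\begin{proof}
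Choose a smooth radial $h>0$ with $h=1/|x|$ for $|x|\ge1$ and $-1\le x\cdot\nabla\log h\le0$. Put $V=\Delta h/h\in C_c^\infty$. Then $\langle Hu,u\rangle=\int h^2|\nabla(u/h)|^2$ and $h\notin L^2$, so $H$ has no eigenvalues in $(-\infty,0]$. A compactly supported potential produces no positive ones, and asymptotic completeness makes $\Omega$ unitary.

We have $e^{-tH}f(x)=h(x)\mathbf E_x[(f/h)(X_t)]$, where $X$ is the diffusion with generator $\mathcal L=\Delta+2\nabla\log h\cdot\nabla$. Since $2\le\mathcal L|x|^2\le6$ and $\mathcal L|x|^4\le20|x|^2$, for $|x|\le\sqrt t$ we get
\[
2t\le\mathbf E_x|X_t|^2\le7t,\qquad \mathbf E_x|X_t|^4\le141t^2 .
\]
So the event $\sqrt t\le|X_t|\le20\sqrt t$ contributes at least $t/2$ to $\mathbf E_x|X_t|^2$. Let $f$ be the indicator of $\{|x|\le20\sqrt t\}$. Then $e^{-tH}f\ge0$, and $e^{-tH}f\ge\sqrt t\,h/40$ on $\{|x|\le\sqrt t\}$. Thus $\int(e^{-tH}f)^3\gtrsim t^{3/2}\log t$, whereas $\prod_j\|f\|_{p_j}\sim t^{3/2}$.
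\end{proof}

Here $h$ is a zero energy resonance, and $\Omega$ is bounded on $L^q$ for $1<q<3$ \cite{Y2}. The triple $(3,3,3)$ shows that the exponents in Theorem \ref{main} cannot in general reach the boundary of $I$.

\section{Discrete model operators}

We now describe the sums to which Theorem \ref{main} will be reduced. Fix a large integer $L=L(d)$. Call a smooth function $\theta$ a \emph{bump} if it is supported in $\{1/2\le|\xi|\le2\}$ and $\|\theta\|_{C^L}\le1$.

\begin{definition}
A \emph{Littlewood--Paley sequence} of $F$ is a sequence
\[
u_k=\gamma_k\,\Omega\,\theta(2^{-k}D)F,\qquad k\in\Z,
\]
where $\theta$ is a bump and $|\gamma_k|\le1$.
\end{definition}

For our test functions only finitely many $u_k$ are nonzero. Given $J\subseteq\{1,\dots,n-1\}$ and integers $s_l\ge0$ for $l\in J$, let
\[
P=\{(k_1,\dots,k_n)\in\Z^n:\ k_{l+1}-k_l=s_l\text{ for }l\in J,\ \ k_{l+1}>k_l\text{ for }l\notin J\}.
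\]
If $u^j$ is a Littlewood--Paley sequence of $F_j$, the corresponding \emph{model operator} is
\begin{equation}\label{model}
\Pi=\sum_{(k_1,\dots,k_n)\in P}u^1_{k_1}\cdots u^n_{k_n}.
\end{equation}

\begin{theorem}\label{modelthm}
Under the hypotheses of Theorem \ref{main}, $\|\Pi\|_p\lesssim\prod_j\|F_j\|_{p_j}$, uniformly in the gaps $s_l$, the bumps and the coefficients.
\end{theorem}

\section{Reduction to the model operators}\label{reduction}

In this section we deduce Theorem \ref{main} from Theorem \ref{modelthm}. Fix a smooth radial $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
\[
\psi(\xi)=\varphi(\xi)-\varphi(2\xi),\qquad \tilde\psi(\xi)=\varphi(\xi/2)-\varphi(4\xi).
\]
Multiply $m$ by $1=\sum_{k_1,\dots,k_n}\prod_j\psi(2^{-k_j}\xi_j)$, and split the sum according to the order relations among the $k_j$. After relabelling, we may assume that $k_{l+1}=k_l$ for $l$ in a fixed set $J_0$, and $k_{l+1}>k_l$ for the other $l$.

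Let $i\in S$ and $k\in\Z$. Expand $m_S(2^k\xi_S)\tilde\psi(\xi_i)\prod_{j\in S\setminus\{i\}}\varphi(\xi_j/2)$ in a Fourier series of period $4\pi$. On the set where $2^{k-1}\le|\xi_i|\le2^{k+1}$ and $|\xi_j|\le2^{k+1}$ for all $j\in S$, this gives
\begin{equation}\label{fourier}
m_S(\xi_S)=\sum_{\nu\in(\frac12\Z)^{d|S|}}c_{S,\nu}(k)\prod_{j\in S}e^{\ii\nu_j\cdot2^{-k}\xi_j},\qquad \sup_k|c_{S,\nu}(k)|\lesssim_A\langle\nu\rangle^{-A},
\end{equation}
for every $A$. We use this with $i=\max S$ and $k=k_i$. For $j\in S$ with $j<i$, the exponential couples the scales $k_j$ and $k_i$. With $s=k_i-k_j$, Taylor's formula gives
\begin{equation}\label{taylor}
e^{\ii\nu_j\cdot2^{-k_i}\xi_j}=1+2^{-s}\omega_{\nu_j,s}(2^{-k_j}\xi_j),\qquad \omega_{\nu,s}(\eta)=2^s(e^{\ii2^{-s}\nu\cdot\eta}-1).
\end{equation}
The $C^L$ norm of $\omega_{\nu,s}$ on $\{|\eta|\le2\}$ is $O(\langle\nu\rangle^{L+1})$, uniformly in $s\ge0$.

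Insert \eqref{fourier} and \eqref{taylor} in \eqref{flag} and multiply out. A term is determined by the collection $\vec\nu$ of all Fourier indices and by the set $W$ of pairs $(S,j)$ for which the second summand in \eqref{taylor} was chosen. Let $J$ consist of $J_0$ and of all $l$ with $j\le l<\max S$ for some $(S,j)\in W$. Freeze the gaps $s_l=k_{l+1}-k_l$ for $l\in J$.

Every function $\omega$ is now independent of the remaining summation, and the product of the factors $2^{-s}$ is a constant not exceeding $\prod_{l\in J}2^{-s_l}$. Each coefficient $c_{S,\nu}$ depends on a single $k_j$. What remains is therefore a model operator times a constant of size
\[
O_A\Big(\langle\vec\nu\rangle^{-A}\prod_{l\in J}2^{-s_l}\Big).
\]
These constants are summable to every positive power. The expansions converge in $\mathcal S(\R^{nd})$, so their images under $\Gamma$ converge in measure. Theorem \ref{main} follows from Theorem \ref{modelthm}, Fatou's lemma and the subadditivity of $\|\cdot\|_p^{\min(p,1)}$.

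\section{Martingales and square summable errors}

Here we prove Theorem \ref{modelthm}, using two statements whose proofs are postponed. Dyadic cubes of side $2^{-k}$ are said to be of generation $k$. Let $\E_k$ be the conditional expectation onto them, let $\DD_k=\E_k-\E_{k-1}$, and put
\[
A_{k,s}=1-\E_{k+s}\quad(s\ge0),\qquad A_{k,s}=\E_{k+s}\quad(s<0).
\]
We shall use the Burkholder--Gundy inequality \cite{BG}: for a dyadic martingale starting from $0$, the maximal function and the square function have comparable $L^p$ quasi-norms for every $0<p<\infty$.

The next lemma is the only place where \eqref{V} enters.

\begin{lemma}\label{offdiag}
Suppose that $\Omega$ is bounded on $L^b$ for some $b>2$. If $\widehat G$ is supported in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, then
\[
\|A_{k,s}\Omega G\|_2\lesssim2^{-\delta|s|}\|G\|_2,\qquad s\in\Z .
\]
\end{lemma}

\begin{corollary}\label{decomp}
Let $q\in I$ and let $u$ be a Littlewood--Paley sequence of $F$. Then
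\begin{equation}\label{cob}
u_k=\DD_kg+e_k-e_{k-1},
\end{equation}
where $\|g\|_q+\|e\|_{L^q(\ell^2)}+\|u\|_{L^q(\ell^2)}\lesssim\|F\|_q$.
\end{corollary}

\begin{proof}
A bounded operator on $L^q$ extends to $L^q(\ell^2)$, by the theorem of Marcinkiewicz and Zygmund. The bound for $u$ thus follows from the Littlewood--Paley inequality. Let $g=\sum_ku_k$; its bound follows from Mikhlin's theorem.

By Stein's inequality for conditional expectations, $\|(A_{k,s}u_k)_k\|_{L^q(\ell^2)}\lesssim\|F\|_q$ for every $q\in I$, uniformly in $s$. For $q=2$, Lemma \ref{offdiag} gains a factor $2^{-\delta|s|}$. Since $I$ is open, interpolation gives such a gain for every $q\in I$. Now put
\begin{equation}\label{error}
e_k=\sum_{l\le k}u_l-\E_kg=\sum_{s\ge0}A_{k-s,s}u_{k-s}-\sum_{s<0}A_{k-s,s}u_{k-s}.
\end{equation}
The first expression gives \eqref{cob}, and the second gives the bound for $e$.
\end{proof}

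For sequences $u^1,\dots,u^n$ and integers $a<b$, write
\[
\Sigma_{a,b}(u^1,\dots,u^n)=\sum_{a<k_1<\dots<k_n<b}u^1_{k_1}\cdots u^n_{k_n},\qquad \Sigma^*=\sup_{a<b}|\Sigma_{a,b}| .
\]
For the empty list both expressions equal $1$.

\begin{proposition}\label{iterated}
Let $1<p_j<\infty$ and $1/p=\sum1/p_j$. If $u^j_k=\DD_kg_j+e^j_k-e^j_{k-1}$, then
\[
\|\Sigma^*(u^1,\dots,u^n)\|_p\lesssim\prod_{j=1}^n\big(\|g_j\|_{p_j}+\|e^j\|_{L^{p_j}(\ell^2)}\big).
\]
\end{proposition}

Assuming this, we can estimate \eqref{model}. Join $l$ to $l+1$ whenever $l\in J$. This divides $\{1,\dots,n\}$ into consecutive blocks; call a block \emph{long} if it has at least two elements. Once the indices $k_j$ in the long blocks are fixed, each maximal run of one-element blocks contributes a sum $\Sigma_{a,b}$, which we bound by $\Sigma^*$. A long block $B$ has a single free parameter. Summing over it in absolute value gives
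\[
\sum_k\prod_{j\in B}|u^j_{k+t_j}|\le\prod_{j\in B}\|u^j\|_{\ell^2},
\]
whatever the shifts $t_j$. So, pointwise,
\[
|\Pi|\le\prod_{\text{runs }\mathcal R}\Sigma^*\big((u^j)_{j\in\mathcal R}\big)\prod_{B\text{ long}}\prod_{j\in B}\|u^j\|_{\ell^2}.
\]
H\"older's inequality, Corollary \ref{decomp} and Proposition \ref{iterated} now give Theorem \ref{modelthm}.

\section{Estimates with $L^\infty$ inputs}

This section proves Theorem \ref{endpoint}, again from two lemmas established later. Fix $r>n\max(p,2)$ and write $[w]_k=(\E_k|w|^r)^{1/r}$. For a sequence $w=(w_k)$ and $q\in\{2,\infty\}$ put
\[
\|w\|_{\rho,q}=\|([w_k]_k)_k\|_{L^\rho(\ell^q)},\qquad 1<\rho\le\infty,
\]
except that for $(\rho,q)=(\infty,2)$ we use the Carleson norm
\[
\|w\|_{\infty,2}=\sup_j\Big\|\E_j\sum_{k\ge j}[w_k]_k^2\Big\|_\infty^{1/2}.
\]
Always $\|w\|_{\rho,\infty}\le\|w\|_{\rho,2}$. For $t\ge0$ and $1<\rho\le\infty$, the usual maximal and square function estimates give
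\begin{equation}\label{mart}
\|(\E_{k-t}f)_k\|_{\rho,\infty}\lesssim\|f\|_\rho,\qquad \|(\DD_{k-t}f)_k\|_{\rho,2}\lesssim(1+t)\|f\|_\rho .
\end{equation}

\begin{lemma}\label{holder}
Let $p_j,p$ be as in Theorem \ref{endpoint}. Let one or two of $q_1,\dots,q_n$ equal $2$ and the rest equal $\infty$, and put $1/q=\sum1/q_j$. Then
\[
\Big\|\Big(\prod_jw^j_k\Big)_k\Big\|_{L^p(\ell^q)}\lesssim\prod_j\|w^j\|_{p_j,q_j}.
\]
\end{lemma}

\begin{lemma}\label{carleson}
Let $\Omega$ be as in Theorem \ref{endpoint}, let $u$ be a Littlewood--Paley sequence of $F$, and let $f=\Omega F$. For $1<\rho\le\infty$,
\begin{enumerate}
\item[(a)] $\|(u_{k-s})_k\|_{\rho,2}\lesssim(1+s)\|F\|_\rho$ for $s\ge0$;
\item[(b)] $\|(A_{k,s}u_k)_k\|_{\rho,2}\lesssim2^{-\delta|s|}\|F\|_\rho$ for $s\in\Z$;
\item[(c)] $\|(\Omega\varphi(2^{-k}D)F-\E_kf)_k\|_{\rho,2}\lesssim\|F\|_\rho$.
\end{enumerate}
\end{lemma}

We have $f_j=\Omega F_j$ and $\|f_j\|_{p_j}\sim\|F_j\|_{p_j}$, and we normalize $\|F_j\|_{p_j}=1$. Use the partition
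\[
1=\sum_{i=1}^n\sum_k\psi(2^{-k}\xi_i)\prod_{j<i}\varphi(2^{-k}\xi_j)\prod_{j>i}\varphi(2^{1-k}\xi_j)
\]
together with \eqref{fourier}. It then suffices to bound, by a fixed power of $\langle\nu\rangle$, the $L^p$ quasi-norm of
\begin{equation}\label{para}
\sum_ku_k\prod_{j\ne i}\Omega\phi_j(2^{-k}D)F_j .
\end{equation}
Here $u$ is a Littlewood--Paley sequence of $F_i$, and $\phi_j(\xi)$ equals $e^{\ii\nu_j\cdot\xi}\varphi(\xi)$ or $e^{\ii\nu_j\cdot\xi}\varphi(2\xi)$.

Since $\phi_j-\varphi$ vanishes at the origin, it equals $\sum_{s\ge0}2^{-s}\theta_s(2^s\xi)$, where
\[
\theta_0=(\phi_j-\varphi)(1-\varphi(2\,\cdot)),\qquad \theta_s=2^s(\phi_j-\varphi)(2^{-s}\cdot)\,\psi\quad(s\ge1).
\]
Each $\theta_s$ is $O(\langle\nu\rangle^{L+1})$ times a bump. By (a) and (c),
\[
\Omega\phi_j(2^{-k}D)F_j=\E_kf_j+\varepsilon^j_k,\qquad \|\varepsilon^j\|_{p_j,2}\lesssim\langle\nu\rangle^{L+1}.
\]
Substitute this in \eqref{para}. Every term containing some $\varepsilon^j$ has two factors controlled in the norms $\|\cdot\|_{p_j,2}$, so Lemma \ref{holder} with $q=1$ applies to it. We are left with
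\[
\sum_kv_ku_k=\sum_{s\in\Z}\sum_kv_k\,\DD_{k+s}u_k,\qquad v_k=\prod_{j\ne i}\E_kf_j .
\]
By (a) and (b), $\|(\DD_{k+s}u_k)_k\|_{p_i,2}\lesssim2^{-\delta|s|}$.

For $s\ge1$, the inner sum is a sum of martingale differences. The Burkholder--Gundy inequality, \eqref{mart} and Lemma \ref{holder} with $q=2$ bound it by $O(2^{-\delta s})$.

For $s\le0$, the same argument applies with $v_{k+s-1}$ in place of $v_k$. The difference $v_k-v_{k+s-1}$ telescopes into $O(1+|s|)$ products. Each has one factor $\DD_{k-t}f_j$ with $0\le t\le|s|$, and its other factors are of the form $\E_{k-t}f_{j'}$ or $\E_{k-t-1}f_{j'}$. By \eqref{mart} and Lemma \ref{holder} with $q=1$, these products contribute at most $2^{-\delta|s|}$ times a power of $1+|s|$. Summing in $s$ proves Theorem \ref{endpoint}.

\section{Proof of Lemma \ref{offdiag}}

Let $\Q$ be the form of $H$, with domain $\{u\in H^1:V_+|u|^2\in L^1\}$. Given a dyadic length $R$, let $Z$ be the union of the cubes of side $R$ on which \eqref{V} fails. Set
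\[
\chi=\min\Big(1,\frac{\operatorname{dist}(\cdot,Z)}R\Big),\qquad \chi_1=\min\Big(1,\Big(\frac{\operatorname{dist}(\cdot,Z)}R-1\Big)_+\Big),
\]
with $\chi=\chi_1=1$ if $Z$ is empty. Both functions have Lipschitz constant at most $1/R$, and both equal $1$ outside a set of measure $O(R^d)$. Also $\chi=1$ on the support of $\chi_1$.

If $w\in H^1$ vanishes on $Z$, summing \eqref{V} over the cubes gives
\begin{equation}\label{formbd}
\int|V||w|^2\le\tfrac12\|\nabla w\|_2^2+NR^{-2}\|w\|_2^2 .
\end{equation}
For $v$ in the domain of $H$ we have the localization identity
\[
\Q(\chi v,\chi v)=\operatorname{Re}\langle Hv,\chi^2v\rangle+\int|\nabla\chi|^2|v|^2 .
\]
Together with \eqref{formbd}, it yields
\begin{equation}\label{cacc}
\|\nabla(\chi v)\|_2^2\lesssim\|Hv\|_2\|v\|_2+R^{-2}\|v\|_2^2 .
\end{equation}
Normalize $\|G\|_2=1$ and put $u=\Omega G$.

\smallskip
\noindent\emph{Case 1: $s\ge0$.} Take $R=2^{-k-\lfloor s/2\rfloor}$. Since $\|Hu\|_2=\|\Delta G\|_2\lesssim4^k\le R^{-2}$, inequality \eqref{cacc} gives $\|\nabla(\chi u)\|_2\lesssim R^{-1}$. By Poincar\'e's inequality,
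\[
\|(1-\E_{k+s})(\chi u)\|_2\lesssim2^{-k-s}R^{-1}\le2^{-s/2}.
\]
Let $\beta=d(1/2-1/b)>0$. Bernstein's inequality gives $\|u\|_b\lesssim\|G\|_b\lesssim2^{k\beta}$. Hence
\[
\|(1-\chi)u\|_2\lesssim R^\beta\|u\|_b\lesssim2^{-\beta s/2},
\]
and this case is complete.

\smallskip
\noindent\emph{Case 2: $s=-t<0$.} It suffices to bound $\langle u,g\rangle$ when $g=\E_{k-t}g$ and $\|g\|_2=1$. Take $R=2^{-k+\lfloor t/2\rfloor}$, let $\eta_R$ be a standard mollifier at scale $R$, and put $g_1=\chi_1\cdot(g*\eta_R)$. As $g$ is constant on cubes of side $2^{t-k}$,
\[
\|g-g*\eta_R\|_2\lesssim(R2^{k-t})^{1/2},\qquad \|g\|_\infty\le2^{(k-t)d/2}.
\]
The second bound gives $\|(1-\chi_1)(g*\eta_R)\|_2\lesssim(R2^{k-t})^{d/2}$. Therefore $\|g-g_1\|_2\lesssim2^{-t/4}$. Moreover $\|g_1\|_2+R\|\nabla g_1\|_2\lesssim1$.

Write $u=Hv$ with $v=\Omega(-\Delta)^{-1}G$, so that $\|v\|_2\lesssim4^{-k}$. Since $R\ge2^{-k}$, inequality \eqref{cacc} gives $\|\nabla(\chi v)\|_2+R^{-1}\|v\|_2\lesssim2^{-k}$. Both $\chi v$ and $g_1$ vanish on $Z$, so \eqref{formbd} applies to them. By the Cauchy--Schwarz inequality,
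\[
|\langle u,g_1\rangle|=|\Q(v,g_1)|=|\Q(\chi v,g_1)|\lesssim2^{-k}R^{-1}\lesssim2^{-t/2}.
\]
This proves the lemma.

\begin{remark}\label{plane}
If $d=2$, $V\in L^1$ and $\Omega$ is bounded on $L^\infty$, take $\chi=\chi_1=1$. The bounds $\|u\|_\infty\lesssim2^k$, $\|v\|_\infty\lesssim2^{-k}$ and $\|g_1\|_\infty\le2^{k-t}$ control the integrals containing $V$ directly, and \eqref{V} is not needed.
\end{remark}

\section{Proof of Proposition \ref{iterated}}

Normalize each factor on the right to be $1$, and write $d^j_k=\DD_kg_j$. Then $d^j$, $e^j$ and $u^j$ are bounded in $L^{p_j}(\ell^2)$. We use induction on $n$, first for the sequences $d^j$ and then in general.

Fix $a_0$. The sums
\[
\Sigma_{a_0,b}(d^1,\dots,d^n)=\sum_{a_0<k<b}\Sigma_{a_0,k}(d^1,\dots,d^{n-1})\,d^n_k
\]
form a martingale in $b$, because the coefficient of $d^n_k$ is constant on cubes of generation $k-1$. Its square function is at most $\Sigma^*(d^1,\dots,d^{n-1})\|d^n\|_{\ell^2}$. By the induction hypothesis and the Burkholder--Gundy inequality, its maximal function is bounded in $L^p$, uniformly in $a_0$. For $a_0\le a<b$ we have Chen's identity
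\[
\Sigma_{a_0,b}(d^1,\dots,d^n)=\sum_{i=0}^n\Sigma_{a_0,a+1}(d^1,\dots,d^i)\,\Sigma_{a,b}(d^{i+1},\dots,d^n).
\]
Solve for the term $i=0$. The term $i=n$ has just been estimated, and the others are products of shorter sums. Letting $a_0\to-\infty$, we obtain $\|\Sigma^*(d^1,\dots,d^n)\|_p\lesssim1$.

In general, put $\dot e^j_k=e^j_k-e^j_{k-1}$. By multilinearity,
\[
\Sigma^*(u^1,\dots,u^n)\le\Sigma^*(d^1,\dots,d^n)+\sum_{j=1}^n\Sigma^*(d^1,\dots,d^{j-1},\dot e^j,u^{j+1},\dots,u^n).
\]
In the $j$-th term, sum first over $k_j$. With $k_0=a$ and $k_{n+1}=b$, the result is $e^j_{k_{j+1}-1}-e^j_{k_{j-1}}$. Pair the first of these with $u^{j+1}_{k_{j+1}}$ and the second with $d^{j-1}_{k_{j-1}}$, and apply the Cauchy--Schwarz inequality in the shared index. This bounds the $j$-th term by $\|e^j\|_{\ell^2}$ times
\begin{multline*}
\Sigma^*(d^1,\dots,d^{j-1})\,\|u^{j+1}\|_{\ell^2}\,\Sigma^*(u^{j+2},\dots,u^n)\\
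+\Sigma^*(d^1,\dots,d^{j-2})\,\|d^{j-1}\|_{\ell^2}\,\Sigma^*(u^{j+1},\dots,u^n),
\end{multline*}
where $\|u^{n+1}\|_{\ell^2}$ and $\|d^0\|_{\ell^2}$ are read as $1$. Every list here has fewer than $n$ entries, and each index occurs exactly once in each product. H\"older's inequality completes the induction.

\section{Proof of Lemma \ref{holder}}

By monotone convergence we may let $k$ range over a finite set. Put
\[
a_k=\prod_j|w^j_k|^q,\qquad c_k=\prod_j[w^j_k]_k,\qquad t=\frac pq,\qquad \sigma=\frac r{nq}>\max(t,1).
\]
H\"older's inequality gives $(\E_ka_k^\sigma)^{1/\sigma}\le c_k^q$. We claim that
\begin{equation}\label{adapt}
\Big\|\sum_ka_k\Big\|_t\lesssim\Big\|\sum_kc_k^q\Big\|_t .
\end{equation}
If $t\ge1$, test against $0\le h\in L^{t'}$. We have $\int a_kh\le\int c_k^q\,(\E_kh^{\sigma'})^{1/\sigma'}$, and Doob's inequality applies because $\sigma'<t'$.

If $t<1$, let $C_k=\sum_{l\le k}c_l^q$ and $C=\sum_lc_l^q$. Since $C_k$ is constant on cubes of generation $k$,
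\[
\int\sum_ka_kC^{t-1}\le\int\sum_ka_kC_k^{t-1}\le\int\sum_kc_k^qC_k^{t-1}\le\frac1t\int C^t .
\]
H\"older's inequality then gives \eqref{adapt}.

To estimate $c$ we pass to major subsets, as in \cite{FJ}. Normalize $\|w^j\|_{p_j,q_j}=1$. Let $G_k$ be the set where $\sum_{l\ge k}[w^j_l]_l^2\le4$ for each $j$ with $(p_j,q_j)=(\infty,2)$. There are at most two such $j$, so Chebyshev's inequality gives $\E_k\one_{G_k}\ge1/2$. For each such $j$ we also have $\sum_k[w^j_k]_k^2\one_{G_k}\le4$ everywhere.

Let $M$ be the Hardy--Littlewood maximal operator and $0<\epsilon<\min(p,q)$. Since $c_k$ is constant on cubes of generation $k$, we have $c_k^\epsilon\lesssim M(c_k^\epsilon\one_{G_k})$. The Fefferman--Stein and H\"older inequalities yield
\[
\|c\|_{L^p(\ell^q)}\lesssim\|(c_k\one_{G_k})_k\|_{L^p(\ell^q)}\lesssim1 .
\]
With \eqref{adapt}, this proves the lemma.

\section{Proof of Lemma \ref{carleson}}

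Since $\Omega$ is unitary, $H\ge0$. Consider the operators
\[
P_k=\Omega\varphi(2^{-k}D)\Omega^*,\qquad \tilde P_k=\Omega\tilde\psi(2^{-k}D)\Omega^*,
\]
and note that $u_k=\tilde P_ku_k$. We first show that their kernels are
\begin{equation}\label{kernel}
O_A\big(2^{kd}(1+2^k|x-y|)^{-A}\big)\qquad\text{for every }A .
\end{equation}
Each operator has the form $\vartheta(2^{-k}\sqrt H)$ with $\vartheta$ even and Schwartz. Write $\vartheta=\sum_{i\ge0}\vartheta_i$, where $\vartheta_i$ is even, $\widehat{\vartheta_i}$ is supported in $[-2^i,2^i]$, and each Schwartz seminorm of $\vartheta_i$ is $O(2^{-Ai})$. The operator
\[
\vartheta_i(2^{-k}\sqrt H)=\Omega\,\vartheta_i(2^{-k}|D|)\,\Omega^*
\]
maps $L^1$ to $L^\infty$ with norm $O(2^{kd-Ai})$. The propagator $\cos(t\sqrt H)$ has speed at most one \cite[Section 3]{CS}, so the kernel of $\vartheta_i(2^{-k}\sqrt H)$ vanishes for $|x-y|>2^{i-k}$. Summing in $i$ gives \eqref{kernel}.

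By \eqref{kernel}, $\sup_Q|\tilde P_kh|\lesssim\inf_QMh$ on cubes $Q$ of generation $k$, and $|\E_j\tilde P_kh|\lesssim Mh$ for $j\le k$. Consequently
\begin{equation}\label{point}
[\tilde P_kh]_l\lesssim Mh\quad(l\ge k),\qquad [A_{k,s}\tilde P_kh]_l\lesssim Mh\quad(l\ge\min(k,k+s)).
\end{equation}
In the latter range the same bounds show that $w=A_{k,s}\tilde P_kh$ satisfies $[w]_l\lesssim(\E_l|w|^2)^{1/r}(Mh)^{1-2/r}$. Lemma \ref{offdiag} and H\"older's inequality then give
\begin{equation}\label{gain}
\|[A_{k,s}\tilde P_kh]_l\|_2\lesssim2^{-\delta|s|}\|h\|_2,\qquad l\ge\min(k,k+s).
\end{equation}

\smallskip
\noindent\emph{Case 1: $\rho<\infty$.} Part (a) follows from \eqref{point}, the Fefferman--Stein inequality and the bound for $u$ in Corollary \ref{decomp}. In the same way the two sublinear maps
\[
F\mapsto\|([A_{k,s}u_k]_k)_k\|_{\ell^2},\qquad F\mapsto\|([A_{k,s}u_k]_{k+s})_k\|_{\ell^2}
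\]
are bounded on every $L^\rho$, $1<\rho<\infty$, uniformly in $s$. On $L^2$ they gain $2^{-\delta|s|}$, by \eqref{gain}, and interpolation gives such a gain on $L^\rho$. The first map gives (b). The second gives (c), by \eqref{error} applied to $u_k=\Omega\psi(2^{-k}D)F$. By density, (c) with $\rho=2$ holds for all $f\in L^2$.

\smallskip
\noindent\emph{Case 2: $\rho=\infty$.} Let $\|F\|_\infty=1$, so that $f$ and all $u_k$ are $O(1)$. Fix a dyadic cube $Q$ of generation $j$.

For (c), apply the case $\rho=2$ to $f\one_{3Q}$. The rest of $f$ contributes $O(2^{j-k})$ to $P_kf-\E_kf$ on $Q$ for $k\ge j$, by \eqref{kernel}. This proves (c).

For (a) and (b) we need the estimate
\begin{equation}\label{carl}
\sum_{k\ge j}\int_B|u_k|^2\lesssim|B|
\end{equation}
for every cube $B$ of side at least $2^{-j}$. The operators defining $u_k$ need not be local, so we argue by duality. Let $w_k$, $k\ge j$, be supported in $B$ with $\sum_k\|w_k\|_2^2\le1$, and put
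\[
G_k=\Omega^*\tilde P_kw_k=\tilde\psi(2^{-k}D)\Omega^*w_k .
\]
Each $G_k$ has Fourier support in an annulus $|\xi|\sim2^k$. Peetre's maximal inequality and the Littlewood--Paley description of the real Hardy space \cite{Tr} therefore give the second inequality in
\[
\Big|\sum_k\langle u_k,w_k\rangle\Big|\le\Big\|\sum_k\bar\gamma_k\bar\theta(2^{-k}D)G_k\Big\|_1\lesssim\|(G_k)\|_{L^1(\ell^2)}\lesssim\|(\tilde P_kw_k)\|_{L^1(\ell^2)} .
\]
The third is the Marcinkiewicz--Zygmund theorem for $\Omega^*$ on $L^1$. In the last norm, the part over $3B$ is $O(|B|^{1/2})$ by the Cauchy--Schwarz inequality. By \eqref{kernel}, the part outside $3B$ is at most a constant times $\sum_k2^{j-k}\|w_k\|_1\lesssim|B|^{1/2}$. This proves \eqref{carl}.

By \eqref{kernel}, for $k\ge j$ and $\lambda\ge3$,
\begin{equation}\label{split}
u_k=\tilde P_k(u_k\one_{\lambda Q})+O(\lambda^{-1}2^{j-k})\qquad\text{on }Q .
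\end{equation}
Take $\lambda=3$. Then \eqref{point} and \eqref{carl} give $\sum_{k\ge j+s}\int_Q[u_{k-s}]_k^2\lesssim|Q|$ for $s\ge0$. The $s$ terms with $j\le k<j+s$ are each $O(|Q|)$, and (a) follows.

For (b), let $k\ge j+\max(-s,0)$. The values of $[A_{k,s}u_k]_k$ on $Q$ then depend only on the restriction of $u_k$ to $Q$. By \eqref{split}, \eqref{gain} and \eqref{carl},
\[
\sum_{k\ge j+\max(-s,0)}\int_Q[A_{k,s}u_k]_k^2\lesssim\big(2^{-2\delta|s|}\lambda^d+\lambda^{-2}\big)|Q| .
\]
With $\lambda=3\cdot2^{\delta|s|/d}$, the right side is $O(2^{-\delta'|s|}|Q|)$ for some $\delta'>0$. This proves (b) for $s\ge0$.

If $s<0$, the function $A_{k,s}u_k$ with $k=j+|s|$ is constant on $Q$. As $Q$ is arbitrary, the last estimate gives $\|A_{k,s}u_k\|_\infty^2\lesssim2^{-\delta'|s|}$ for every $k$. This controls the $|s|$ remaining terms and completes the proof.

\end{document}
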